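\documentclass[a4paper,10pt]{llncs}
\usepackage{amsmath,amssymb}

\title{Linear time DFS and BFS using almost one bit per vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Banerjee, Chakraborty, Raman and Satti showed that depth first search (DFS) of a read-only graph with $n$ vertices and $m$ edges can be done in $O(m+n)$ time using $O(n\lg(m/n))$ bits. Following Asano et al., they asked whether $O(n)$ bits suffice. Later work came within a factor of $\lg^* n$ in time.

We answer the question with a smaller space bound than it asks for. For every fixed $\varepsilon>0$, DFS of a directed or undirected graph can be performed deterministically in $O(m+n)$ time using $(1+\varepsilon)n$ bits. The same holds for breadth first search (BFS), where the best linear time algorithm used $n\lg 3$ bits. For BFS of a connected undirected graph, $\varepsilon n$ bits suffice. We also find cut vertices, bridges, and biconnected and $2$-edge connected components in $O(m+n)$ time using $O(n)$ bits.

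Finally, we prove that DFS or BFS in time $T$ with $S$ bits requires $T(S+\lg n)=\Omega(n^2)$, even on graphs with $O(n)$ edges. Hence the space complexity of both searches in linear time is $\Theta(n)$ bits.
\end{abstract}

\section{Introduction}

The textbook implementations of DFS and BFS keep one mark for every vertex, together with a stack or a queue. The marks take $n$ bits, while the stack or queue can take $\Theta(n\lg n)$ bits. When the graph is huge or writable memory is scarce, one would like to shrink the second part without slowing down the search. We show that it can be made an arbitrarily small fraction of the first.

\subsection{Model of Computation}

We use the model of Banerjee et al.~\cite{BCRS}. The input is read-only, the output is write-only, and the workspace is that of a word RAM with words of $\Theta(\lg n)$ bits, where $\lg=\log_2$. Space is the number of bits of workspace.

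The input is a simple graph on $V=\{1,\dots,n\}$. For every vertex $v$ we can read, in constant time, its degree $d_v$ and any entry of its adjacency array $A_v[0..d_v-1]$. In a directed graph the arrays hold only out-neighbors. Our algorithms are deterministic and use no cross pointers. We assume throughout that $n$ is sufficiently large.

By DFS we mean the standard lexicographic search, which scans each array from left to right. To perform it is to report, in order, every discovery and every finishing of a vertex, along with the parent of that vertex. To perform BFS is, as in~\cite{BCRS}, to output the vertices in order of distance from the start vertex. Both searches restart at the first unvisited vertex, if one remains.

\subsection{Our Results and organization of the paper}

Our main result is the following.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, DFS of a directed or undirected graph can be performed in $O(m+n)$ time using at most $(1+\varepsilon)n$ bits.
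\end{theorem}

We reach it, and the results around it, in the following steps.
\begin{itemize}
\item Section~\ref{sec:dict} gives a findany dictionary that takes much less than $n$ bits when the stored set is sparse.
\item Section~\ref{sec:bfs} performs BFS in linear time using $(1+\varepsilon)n$ bits, and using $\varepsilon n$ bits in connected undirected graphs. A variant uses $n+o(n)$ bits and $O((m+n)\lg n)$ time, which answers the question on BFS in~\cite{BCRS}.
\item Section~\ref{sec:dfs} performs DFS in linear time using $O(n)$ bits, as asked in~\cite{Asano,BCRS}. Within the same bounds we test biconnectivity and $2$-edge connectivity, and find cut vertices, bridges and the corresponding components.
\item Section~\ref{sec:eps} combines the two searches to prove Theorem~\ref{thm:main}.
\item Section~\ref{sec:lb} shows that neither search is possible in linear time with $o(n)$ bits.
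\end{itemize}
The constant in the running time of Theorem~\ref{thm:main} is $2^{O(\varepsilon^{-2}\lg(1/\varepsilon))}$. Banerjee et al.\ solve the connectivity problems by computing a chain decomposition. We solve them directly, and we do not obtain the chain decomposition itself in $O(n)$ bits.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Time & Space (in bits) & Reference\\
\hline
DFS & $O(m+n)$ & $O(n\lg(m/n))$ & \cite{BCRS}\\
 & $O(m+n)$ & $O(n\lg\lg(4+m/n))$ & \cite{HagDFS}\\
 & $O(m+n)$ & $O(n\lg^{(c)}n)$, any fixed $c$ & \cite{HagDFS}\\
 & $O(m+n\lg^*n)$ w.h.p. & $O(n)$ & \cite{CGS}\\
 & $O((m+n)\lg n)$ & $(\lg3+\varepsilon)n$ & \cite{EHK}\\
 & $O(m+n)$ & $(1+\varepsilon)n$ & Theorem~\ref{thm:main}\\
\hline
Cut vertices, & $O(n+m\lg^*n)$ & $O(n)$ & \cite{HagDFS}\\
bridges & $O(m+n)$ & $O(n)$ & Theorem~\ref{thm:apps}\\
\hline
BFS & $O(m+n)$ & $2n+o(n)$ & \cite{BCRS}\\
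 & $O(m+n)$ & $n\lg3+O(\lg^2n)$ & \cite{HagBFS}\\
 & $O(m+n)$ & $(1+\varepsilon)n$ & Theorem~\ref{thm:bfs}\\
\hline
\end{tabular}
\medskip
\caption{Earlier and new upper bounds. Here $\lg^{(c)}$ is the $c$-fold iterated logarithm.}
\end{table}

\subsection{Related Work}

Asano et al.~\cite{Asano} introduced the idea of forgetting part of the DFS stack and recovering it by a walk through the gray vertices. Our Lemma~\ref{lem:greedy} is the fact behind that walk. They also gave a polynomial time DFS using $n+o(n)$ bits. Elmasry et al.~\cite{EHK} sped up the walk by storing approximate positions in the adjacency arrays.

The closest works to Section~\ref{sec:dfs} are those of Hagerup~\cite{HagDFS} and Choudhari et al.~\cite{CGS}. Both keep finer information about entries nearer to the top of the stack, in a hierarchy of $\lg^*n$ levels, and Choudhari et al.\ restore their coarsest level by repeating the search. We use these ideas. The difference is that our hierarchy ends as soon as the stored positions are exact. The cost of its levels then forms a geometric series with sum $O(m+n)$, and there is enough slack for a slow but simple dictionary. Earlier space efficient algorithms for cut vertices appear in~\cite{BCRS,KKL,HagDFS}.

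Dictionaries with a findany operation were developed in~\cite{EHK,BCRS,HK}. For BFS we use a simple form of the bounded distance recursion of Barnes et al.~\cite{BBRS}, whose own algorithm takes sublinear space and a large polynomial time. For undirected BFS we use the observation of Munagala and Ranade~\cite{MR} that two consecutive levels determine the next. The lower bound follows the method of Borodin and Cook~\cite{BC}; see also Beame~\cite{Beame}. Searches on succinctly encoded planar and separable graphs have been studied recently~\cite{EKM,Meintrup}, but those results do not apply to general graphs.

\subsection{Preliminaries}

Put $\lambda=\lceil(\lg n)/2\rceil$. We keep tables of $O(\sqrt n\lg^2n)$ bits, built in $o(n)$ time, that answer rank and select queries on $\lambda$-bit strings in constant time. For longer strings we use the following.

\begin{theorem}[\cite{Clark,Munro}]\label{thm:select}
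Given a string of $N$ bits, one can build, in $O(N)$ time and $O(N)$ bits, a structure that returns the position of the $i$-th $1$ in constant time.
\end{theorem}

\begin{lemma}\label{lem:seq}
A sequence of at most $c$ non-negative integers with sum at most $U\le n^{O(1)}$ can be kept in $O(c\lg(2+U/c)+\lg n)$ bits. Appending, removing the last integer, and reading from left to right take constant time per integer.
\end{lemma}
\begin{proof}
Concatenate the binary representations, and mark where each begins in a second string of the same length. The space bound follows from the concavity of the logarithm. An adjacent mark is found with $O(1)$ table lookups.\qed
\end{proof}

\paragraph{Parameters.} Throughout, $K$ is an integer with $2\le K\le\lg n$, and $k$ is the power of two with
\[ n/K\le k<2n/K. \]
The constants in the $O$-notation do not depend on $K$. Terms of order $\sqrt n\lg^{O(1)}n$ are absorbed in $O(n/\sqrt K)$.

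\section{Maintaining sparse dictionaries under findany operation}\label{sec:dict}

The operation \emph{findany} returns some element of a set, or reports that the set is empty. The dictionary of~\cite{BCRS} supports it in $n+o(n)$ bits, which is more than we can spend. For small sets we trade time for space.

\begin{theorem}\label{thm:dict}
Let $1\le c\le n$ and $s=\lceil\sqrt{n/c}\,\rceil$. A set $X\subseteq V$ with $|X|\le c$ can be maintained in $O(\sqrt{nc}+s\lg n)$ bits, besides the tables, so that insert, delete, search and findany take $O(s)$ time. The set can be listed or emptied in $O(s(|X|+1))$ time. Initialization takes $O(cs)$ time.
\end{theorem}
\begin{proof}
Cut $V$ into \emph{buckets} of $s$ consecutive vertices, and collect $\lambda$ consecutive buckets into a \emph{group}. Each group stores a $\lambda$-bit mask of its non-empty buckets. It also stores the concatenation of the $s$-bit characteristic vectors of these buckets only. This string is held in a linked list of at most $s$ cells, with $\lambda$ bits of the string in each cell. Cells come from a common pool with a free list. The non-empty groups form a doubly linked list.

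There are $O(n/(s\lambda)+1)$ groups and at most $c$ non-empty buckets. So the pool needs at most $cs/\lambda$ cells, plus one for each group. A cell or a group header takes $O(\lg n)$ bits. With a scratch area of $s\lambda$ bits, the total is $O(n/s+cs+s\lg n)$ bits. Since $n/s\le\sqrt{nc}\le cs\le2\sqrt{nc}$, the bounds on space and initialization follow.

To operate on a vertex, copy the string of its group to the scratch area and locate its bucket by a rank query on the mask. Read or change one bit. If the bucket becomes empty or non-empty, remove or insert its $s$ bits and update the mask and the list of groups. Then copy the string back. This takes $O(s)$ word operations. For findany, scan the first non-empty bucket of the first non-empty group. For listing or emptying, go through all non-empty groups and buckets.\qed
\end{proof}

\section{Breadth First Search}\label{sec:bfs}

Let $W$ be a vector of $n$ bits that marks some of the vertices. For an unmarked vertex $x$, let $L_i$ be the set of vertices at distance $i$ from $x$ in the subgraph induced by the unmarked vertices. The procedure $\textsc{Fill}(x)$ outputs the levels $L_0,L_1,\dots$ in order and marks them in $W$. We will also need it for DFS.

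\begin{lemma}\label{lem:fill}
\textsc{Fill} can be implemented using $O(n/\sqrt K)$ bits besides $W$. Any sequence of calls during which no mark is removed takes $K^{O(K)}(m+n)$ time in total.
\end{lemma}
\begin{proof}
Call a level \emph{large} if it has more than $k$ vertices, and \emph{small} otherwise. All levels of all the calls are disjoint, so fewer than $K$ of them are large.

We use two dictionaries $Q,Q'$ of capacity $k+1$. They take $O(n/\sqrt K)$ bits and $O(\sqrt K)$ time per operation. The search moves between \emph{checkpoints}. At checkpoint $i$, the level $L_i$ is small and is stored in $Q$, and the call has marked and output exactly $L_0,\dots,L_i$. We begin at checkpoint $0$ and stop when $Q$ is empty.

\smallskip\noindent\emph{Short steps.}
Scan the arrays of the vertices of $Q$, and insert all unmarked neighbors in $Q'$. If $Q'$ never exceeds $k$ elements, it equals $L_{i+1}$. We mark and output it, empty $Q$, and exchange the two dictionaries. All short steps together take $O(\sqrt K(m+n))$ time. If $Q'$ reaches $k+1$ elements, we empty it and make a long step instead.

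\smallskip\noindent\emph{Long steps.}
Split $V$ into $q=K^2$ intervals $I_1,\dots,I_q$ of size at most $\lceil n/q\rceil$. Writing $N(\cdot)$ for the set of out-neighbors, define
\[
B_0=\emptyset,\qquad B_t=\{y\in N(L_i\cup B_{t-1}) : y\text{ is unmarked}\}.
\]
With the marks of checkpoint $i$, we have $B_t=L_{i+1}\cup\dots\cup L_{i+t}$.

The procedure $\textsc{Ball}(t,a)$ returns $B_t\cap I_a$ as a bit vector. For $t\ge1$, it first records the unmarked neighbors of $L_i$ that lie in $I_a$. Then, for $a'=1,\dots,q$ in turn, it calls $\textsc{Ball}(t-1,a')$ and records the unmarked neighbors in $I_a$ of the returned set. Apart from the recursive calls this takes $O(m+n)$ time. So $\textsc{Ball}(t,a)$ takes $O(q^t(m+n))$ time and $O(t(n/q+\lg n))$ bits.

We obtain $L_{i+t}\cap I_a$ as $\textsc{Ball}(t,a)\setminus\textsc{Ball}(t-1,a)$. Without changing $W$, we thus count and output $L_{i+1},L_{i+2},\dots$ up to the first small level $L_{i+r}$, which we store in $Q'$. Note that $r\le K$.

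It remains to mark these levels, and we do so \emph{backwards}. For $t=r,r-1,\dots,1$ and $a=1,\dots,q$, we compute $\textsc{Ball}(t,a)\setminus\textsc{Ball}(t-1,a)$ with the current marks, and mark the result. We claim that both calls return what they did before. Additional marks can only shrink the sets $B_t$. The marks added so far lie in levels beyond $i+t$, or in $L_{i+t}\setminus I_a$. So every vertex of $(L_{i+1}\cup\dots\cup L_{i+t})\cap I_a$ is still unmarked, and so are the inner vertices of a shortest path to it from $L_i$. This proves the claim. After emptying $Q$ and exchanging the dictionaries, we are at checkpoint $i+r$.

A long step takes $K^{O(K)}(m+n)$ time, and its recursion takes $O(n/K+K\lg n)$ bits. Each long step passes a large level, so there are fewer than $K$ of them.\qed
\end{proof}

Starting with no marks, we call \textsc{Fill} on the start vertex, and then on each vertex that is still unmarked. This gives the following.

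\begin{theorem}\label{thm:bfs}
BFS of a directed or undirected graph can be performed in $K^{O(K)}(m+n)$ time using $n+O(n/\sqrt K)$ bits. In particular, for every fixed $\varepsilon>0$, it can be performed in $O(m+n)$ time using $(1+\varepsilon)n$ bits.
\end{theorem}

\subsection{Improving the space to $\varepsilon n$ bits for undirected graphs}

\begin{theorem}\label{thm:ubfs}
BFS of a connected undirected graph can be performed in $K^{O(K)}(m+n)$ time using $O(n/\sqrt K)$ bits. In particular, for every fixed $\varepsilon>0$, it can be performed in $O(m+n)$ time using $\varepsilon n$ bits.
\end{theorem}
\begin{proof}
We dispense with $W$. At checkpoint $i$ we now require that both $L_{i-1}$ and $L_i$ are small and stored in dictionaries, with $L_{-1}=\emptyset$. A vertex counts as marked if it is in one of these two levels. An edge joins equal or consecutive levels, so a path that leaves $L_i$ through unmarked vertices stays in the levels beyond $i$. Hence short steps and \textsc{Ball} remain correct.

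A long step now continues up to the first $r$ for which $L_{i+r-1}$ and $L_{i+r}$ are both small. It stores these two levels and has no marking phase. At least half of $L_{i+1},\dots,L_{i+r-1}$ are large, so $r\le2K$. The analysis is otherwise unchanged.\qed
\end{proof}

\section{DFS and its applications using $O(n)$ bits}\label{sec:dfs}

We may assume that every vertex is reachable from the start vertex. Otherwise we add a virtual root, whose array lists the start vertex and then all the others and need not be stored. Put $M=\sum_v d_v$. Then $n-1\le M\le n^2$ and $M=O(m+n)$.

\subsection{DFS}

The search keeps a bit vector $W$ of discovered vertices, the current vertex, and a stack. For each proper ancestor $v$ of the current vertex, the stack has an \emph{entry} $(v,i)$, where $A_v[i]$ is the next vertex on the tree path. Discovering a vertex pushes one entry. Finishing a vertex pops an entry $(v,i)$, and the scan of $A_v$ resumes at position $i+1$. Apart from fewer than $2n$ stack operations, the search takes $O(m+n)$ time.

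\begin{lemma}\label{lem:greedy}
If $(v,i)$ is on the stack, then none of $A_v[0],\dots,A_v[i-1]$ is the vertex of an entry above it.
\end{lemma}
\begin{proof}
These neighbors were all discovered before $A_v[i]$. The vertices of the entries above are $A_v[i]$ and descendants of it.\qed
\end{proof}

The next lemma stores the stack. For later use, we allow it to \emph{drop} entries that lie far below the top.

\begin{lemma}\label{lem:stack}
A top part of the DFS stack can be maintained in $O(n/\sqrt K)$ bits, supporting push, and supporting pop whenever the top entry has not been dropped. An entry is dropped only when at least $2k$ entries lie above it. Starting from the empty stack, $O(n)$ operations take $O(K^{3/2}M)$ time.
\end{lemma}
\begin{proof}
Let $J\ge0$ be the least integer with $4^J\ge M/k$. As $M\ge k$, we have $4^J<4M/k$. For $0\le j\le J$ put
\[
k_j=k/2^j,\qquad g_j=4^{J-j},\qquad s_j=\big\lceil\sqrt{n/k_j}\,\big\rceil=O(\sqrt K\,2^{j/2}),
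\]
and let $b=k_J$. Then $b\ge k^{3/2}/(2n)\ge\sqrt n/(2\lg^{3/2}n)$. So all $k_j$ are integers, and all $s_j$ are at most $n^{1/3}$.

From bottom to top, the stored entries are divided into \emph{tiers} $0,1,\dots,J$ and a \emph{buffer}. Between operations, tier $j$ consists of at most three \emph{segments} of exactly $k_j$ consecutive entries each, and the buffer has fewer than $2b$ entries.

\smallskip\noindent\emph{Segments.}
A segment of tier $j$ with entries $(v_1,i_1),\dots,(v_{k_j},i_{k_j})$ is stored as
\begin{itemize}
\item the first vertex $v_1$ and the last position $i_{k_j}$;
\item the set $\{v_1,\dots,v_{k_j}\}$, in a dictionary of capacity $k_j$ (Theorem~\ref{thm:dict});
\item the sequence of \emph{hints} $\lfloor i_t/g_j\rfloor$ (Lemma~\ref{lem:seq}).
\end{itemize}
If the entries arrive in order, the segment can be built in $O(k_js_j)$ time. The vertices are distinct, so the hints sum to at most $M/g_j\le k4^j=k_j8^j$. They therefore take $O(k_j(j+1))$ bits. We reserve room for a constant number of segments in each tier, which takes
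\[
\sum_{j=0}^{J}O\big(\sqrt{nk_j}+s_j\lg n+k_j(j+1)\big)=O(\sqrt{nk}+n^{1/3}\lg^2n)=O(n/\sqrt K)
\]
bits.

To \emph{decode} a segment is to produce its entries in order, destroying the segment. Suppose that $t<k_j$, that we know $v_t$, and that $v_1,\dots,v_t$ have been deleted from the dictionary. Scan $A_{v_t}$ from position $g_j\lfloor i_t/g_j\rfloor$ until a member of the dictionary is found. By Lemma~\ref{lem:greedy}, the scan stops exactly at position $i_t$, after at most $g_j$ searches. This reveals $i_t$ and $v_{t+1}$. Thus decoding takes $O(k_jg_js_j)$ time.

By feeding decoded entries directly into new segments, we can merge two adjacent segments of tier $j$ into one of tier $j-1$. In the same way we can split a segment of tier $j-1$ into two of tier $j$. Either takes $O(k_jg_js_j)$ time.

\smallskip\noindent\emph{The buffer.}
The buffer keeps its top entries, fewer than $2\lambda$ of them, explicitly. When their number reaches $2\lambda$, the lower $\lambda$ are packed into a record that holds their first vertex and their exact positions. When a pop finds no explicit entry, the last record is unpacked by following its positions from its first vertex. So push and pop take constant amortized time, and the buffer can be listed from the bottom in constant time per entry.

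The positions sum to at most $M\le b8^J$, so by Lemma~\ref{lem:seq} they take $O(b(J+1))=O(k)$ bits. The rest of the buffer takes $O(b+\lg^2n)$ bits.

When a push brings the buffer to $2b$ entries, we list them. The lower $b$ form a segment, which is \emph{given} to tier $J$, and the upper $b$ are pushed into a fresh buffer. When a pop finds the buffer empty, we \emph{take} a segment from tier $J$ and decode it into the buffer. Either event costs $O(bs_J)$ time, besides the work of tier $J$ itself.

\smallskip\noindent\emph{The tiers.}
Tier $j$ serves the two kinds of request as follows.
\begin{itemize}
\item \emph{Give.} Put the new segment on top. If there are now four segments, merge the lower two and give the result to tier $j-1$. If $j=0$, drop these two instead.
\item \emph{Take.} If the tier is empty, first take a segment from tier $j-1$ and split it. Then return the top segment.
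\end{itemize}
A pop is made only when some entry is stored, so a take always reaches a non-empty tier. When entries are dropped, two segments of tier $0$ remain above them, and these hold $2k$ entries.

\smallskip\noindent\emph{Running time.}
Consider $N$ stack operations. An operation that makes a request to tier $J$ leaves $b$ or $b-1$ entries in the buffer. So there are at most $N/b$ such requests.

A request to tier $j$ that causes a request to tier $j-1$ leaves one or two segments in tier $j$. Hence the next request to tier $j$ does not reach tier $j-1$, and neither does the very first. So tier $j-1$ receives at most half as many requests as tier $j$. It follows that tier $j$ receives at most $N/k_j$ requests. Each costs $O(k_jg_js_j)$ time, apart from the request it passes down. The total time is
\[
O\Big(N\sum_{j=0}^Jg_js_j\Big)=O\Big(N\sqrt K\,4^J\sum_{j\ge0}2^{-3j/2}\Big)=O\big(NK^{3/2}M/n\big).
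\]
For $N=O(n)$ this is the claimed bound.\qed
\end{proof}

For $K=2$ we have $2k\ge n$, so no entry is ever dropped. This gives the following.

\begin{theorem}\label{thm:dfs}
DFS of a directed or undirected graph can be performed in $O(m+n)$ time using $O(n)$ bits.
\end{theorem}

\subsection{Applications of DFS}

The classical algorithms for biconnectivity compare DFS numbers, which we cannot store. We replace these comparisons by counting, and use Theorem~\ref{thm:dfs} only as a black box. We count just the first two discovered neighbors of each vertex, in the spirit of the sparse certificates of~\cite{CKT}.

\begin{theorem}\label{thm:apps}
Given a connected undirected graph, in $O(m+n)$ time and $O(n)$ bits we can test biconnectivity and $2$-edge connectivity, report all cut vertices and bridges, and list the vertex sets of the biconnected and $2$-edge connected components.
\end{theorem}

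Let $v$ be a vertex with parent $p$, and let $T_v$ be the set of its descendants, including $v$. Every edge that leaves $T_v$ ends at a proper ancestor of $v$. Call $v$ \emph{separated} if all these edges end at $p$. We recall the standard facts~\cite{HT}.
\begin{itemize}
\item Only tree edges can be bridges, and $pv$ is a bridge exactly when it is the only edge leaving $T_v$.
\item The root is a cut vertex exactly when it has at least two children. Any other vertex is a cut vertex exactly when it has a separated child.
\item Each biconnected component corresponds to a separated vertex $v$. It consists of the parent of $v$ and of $T_v$ with the subtrees of all separated proper descendants of $v$ removed.
\end{itemize}
Define
\[
a(v)=\sum_{x\in T_v}\min\{2,|N(x)\setminus T_v|\},\qquad e(v)=|N(p)\cap T_v|.
\]
Also let $n_p$ be the number of vertices $x$ such that $p$ is discovered before $x$ and before every other neighbor of $x$, and is itself a neighbor of $x$. Each $x$ is counted at most once, so $\sum_pn_p\le n$.

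\begin{lemma}\label{lem:count}
The edge $pv$ is a bridge if and only if $a(v)=1$. The vertex $v$ is separated if and only if $a(v)=e(v)$, and in that case $e(v)\le n_p$.
\end{lemma}
\begin{proof}
We have $a(v)=1$ exactly when one edge leaves $T_v$. Each $x\in T_v$ contributes at least as much to $a(v)$ as to $e(v)$, with equality exactly when $N(x)\setminus T_v\subseteq\{p\}$. If this holds for all $x\in T_v$, then every neighbor of $p$ in $T_v$ is counted by $n_p$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:apps}]
We evaluate both tests of Lemma~\ref{lem:count} when $v$ is finished.

\smallskip\noindent\emph{Computing $a(v)$.}
For each undiscovered vertex $x$, keep in two bits the minimum $c(x)$ of $2$ and the number of its discovered neighbors. Also keep the sum $\Phi$ of $c(x)$ over all undiscovered $x$. These are updated by one scan of the array of each newly discovered vertex.

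Let $\phi(v)$ be the value of $\Phi$ just before $v$ is discovered. At that time the vertices of $T_v$ contribute exactly $a(v)$ to $\Phi$. When $v$ is finished they contribute nothing. The vertices that are then still undiscovered have no neighbor in $T_v$, so their contributions have not changed. Thus $a(v)=\phi(v)-\Phi$ when $v$ is finished.

We keep $\phi$ of the current vertex in a register. A stack holds the differences of $\phi$ between consecutive vertices of the current tree path. These are the changes of $\Phi$ over disjoint intervals of time. Over the whole search, each vertex raises $\Phi$ by at most $2$ and lowers it by at most $2$. So the absolute values of the stored differences sum to at most $4n$. By Lemma~\ref{lem:seq}, they and their signs take $O(n)$ bits.

\smallskip\noindent\emph{Computing $e(v)$.}
Give each vertex $p$ a counter of $w_p=\lceil\lg(n_p+2)\rceil$ bits, so that $\sum_pw_p=O(n)$. A counter \emph{saturates}, and stops increasing, at $2^{w_p}-1>n_p$. When a vertex $x$ is discovered, reset the counter of its parent, and then increment the counters of all discovered neighbors of $x$. When $v$ is finished, the counter of $p$ is $\min\{e(v),2^{w_p}-1\}$. By Lemma~\ref{lem:count}, $v$ is separated if and only if this counter is not saturated and equals $a(v)$.

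To locate the counters in constant time, we apply Theorem~\ref{thm:select} to the string $0^{w_1-1}1\cdots0^{w_n-1}1$. We build this string in two preliminary searches. In each, $n_p$ is found at the discovery of $p$, as the number of its undiscovered neighbors $x$ with $c(x)=0$.

Divide $V$ into chunks of $\lambda$ consecutive vertices. The first search computes the sum $\Lambda$ of the widths $w_p$ in each chunk. We then allot $\Lambda$ bits of the string to the chunk, and start them with one $1$ for each of its vertices. The second search, on discovering $p$, inserts $w_p-1$ zeros before the $1$ of $p$. With table lookups and shifts, this takes $O(1+\Lambda/\lambda)$ time. The total is $O(\lambda+\Lambda)$ for a chunk and $O(n)$ overall.

\smallskip\noindent\emph{Reporting.}
The two tests give all bridges and cut vertices, and hence decide both kinds of connectivity. A bit vector prevents a cut vertex from being reported twice.

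To list the biconnected components, keep a bit vector of \emph{removed} vertices. When a separated vertex $v$ is finished, search from $v$ while avoiding $p$ and the removed vertices. The frontier of this search is held in a dictionary of capacity $n$. The search reaches exactly the remaining vertices of $T_v$, because they form a subtree and every edge leaving $T_v$ ends at $p$. Output them together with $p$, and remove them, but do not remove $p$.

For the $2$-edge connected components, do the same whenever $pv$ is a bridge, without outputting $p$, and once more at the root. In either case each vertex is removed at most once, so the searches take $O(m+n)$ time.\qed
\end{proof}

\section{DFS using $(1+\varepsilon)n$ bits}\label{sec:eps}

For large $K$, the stack of Lemma~\ref{lem:stack} is small, but it drops entries that will be needed later. We recover them by replaying the search from the beginning. A plain replay would itself need dropped entries. We avoid this by letting \textsc{Fill} pass over all finished subtrees of large height.

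\begin{theorem}\label{thm:tradeoff}
DFS of a directed or undirected graph can be performed in $K^{O(K)}(m+n)$ time using $n+O(n/\sqrt K)$ bits.
\end{theorem}
\begin{proof}
We run the search with the vector $W$ and the structure of Lemma~\ref{lem:stack}. Call a vertex \emph{tall} if it has a descendant at distance at least $k$ in the DFS tree. We maintain the list $R$ of all finished tall vertices whose parents are unfinished, in order of discovery and with their depths. Their subtrees are disjoint, so $|R|\le n/k\le K$.

To update $R$, let $z$ be the largest depth of an unfinished vertex that has a discovered descendant at distance at least $k$, with $z=-1$ if there is none. When a vertex of depth $d$ is discovered, set $z=\max\{z,d-k\}$. When a vertex $u$ of depth $d$ is finished, it is tall exactly when $z=d$. In that case, remove its children from the end of $R$, where they are the elements of depth $d+1$. Then append $u$ and set $z=d-1$. If $u$ is not tall, it has no tall child, and nothing changes.

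\smallskip\noindent\emph{The replay.}
Suppose that $u$ has been finished and $R$ updated, but the entry to be popped has been dropped. This entry leads from the parent of $u$ to $u$, and it once had $2k$ entries above it. So $u$ is tall, and it is the last element of $R$.

Clear $W$ and the stack structure, and run the search again from the beginning, with no output and with $R$ and $z$ left untouched. We make one change. When the search is about to discover the next vertex $x$ of $R$, it calls $\textsc{Fill}(x)$ instead, and goes on scanning the array of the current vertex. The replay ends with $\textsc{Fill}(u)$.

By the white path theorem~\cite{CLRS}, the descendants of $x$ are exactly the vertices reachable from $x$ through undiscovered vertices at the time $x$ is discovered. So $\textsc{Fill}(x)$ has the same effect on $W$ as exploring $x$. By induction, the replay passes through states of the original search, and in particular Lemma~\ref{lem:greedy} applies to it. It ends at the parent of $u$, with the correct array position and the correct vector $W$. The main search resumes from this state.

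\smallskip\noindent\emph{The replay needs no dropped entry.}
Consider a child of a proper ancestor of $u$ that is discovered before $u$ and is not itself an ancestor of $u$. This child is finished, so it is in $R$ if it is tall. Hence the replay enters only proper ancestors of $u$, and subtrees of children of theirs that are not tall.

At any time, therefore, the stack of the replay has two parts. The lower part consists of \emph{permanent} entries, which lead towards $u$ and are not popped during the replay. Above them are at most $k$ temporary entries: one leads to a child that is not tall, and at most $k-1$ belong to the subtree of that child. An entry with $2k$ entries above it is thus permanent, and has at least $k$ permanent entries above it. So the replay never pops a dropped entry. Moreover, when it ends, every dropped entry has at least $k$ entries above it.

\smallskip\noindent\emph{Time and space.}
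A replay starts only when a dropped entry is on top of the stack. Either this entry was dropped by the previous replay, and had at least $k$ entries above it when that replay ended. Or it was dropped since then by the main search, and had at least $2k$ entries above it. In both cases the main search has made at least $k$ pops since the previous replay, or since the start. So there are at most $n/k\le K$ replays.

A replay and the part of the main search that follows it make $O(n)$ stack operations, starting from the empty stack. By Lemmas~\ref{lem:fill} and~\ref{lem:stack}, they take $K^{O(K)}(m+n)$ time, and so does the whole algorithm. Besides $W$, we use $O(n/\sqrt K)$ bits for the stack and for \textsc{Fill}, and $O(K\lg n)$ bits for $R$.\qed
\end{proof}

Theorem~\ref{thm:main} follows by taking $K=\Theta(\varepsilon^{-2})$. We can also let $K$ grow slowly with $n$ in Theorems~\ref{thm:bfs}, \ref{thm:ubfs} and~\ref{thm:tradeoff}.

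\begin{corollary}
Let $f(n)\to\infty$ be computable in $O(n)$ time and $o(n)$ bits. DFS and BFS can be performed in $O((m+n)f(n))$ time using $n+o(n)$ bits. For BFS of a connected undirected graph, $o(n)$ bits suffice.
\end{corollary}

DFS of an acyclic graph finishes the vertices in reverse topological order. Running it on the reversed graph gives the following.

\begin{corollary}
For every fixed $\varepsilon>0$, a directed acyclic graph given by in-neighbor arrays can be topologically sorted in $O(m+n)$ time using $(1+\varepsilon)n$ bits.
\end{corollary}

\section{Linear time requires $\Omega(n)$ bits}\label{sec:lb}

In this section an algorithm is any deterministic machine whose entire state has $S$ bits. In one step it may ask for one degree, one array entry or one cross pointer, change its state arbitrarily, and output at most one vertex. A cross pointer gives, for an entry $u=A_v[i]$, the position of $v$ in $A_u$.

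\begin{theorem}\label{thm:lb}
Suppose that an algorithm with $S$ bits and worst case time $T$ solves one of the following problems.
\begin{enumerate}
\item Given a connected undirected $n$-vertex graph of maximum degree $3$, output its vertices in the order in which DFS from vertex $1$ discovers them.
\item Given an $n$-vertex tree, output its vertices in some BFS order from vertex $1$.
\end{enumerate}
Then $T(S+\lg n)=\Omega(n^2)$. In particular, $T=O(n)$ implies $S=\Omega(n)$.
\end{theorem}
\begin{proof}
Put $t=2S+4\lceil\lg n\rceil+2$. Since $T\ge n$, we may assume that $t\le n/100$. Let $\ell$ be the largest multiple of $3$ with $6t(\ell+1)\le n$. Then $\ell\ge n/(12t)$.

\smallskip\noindent\emph{The inputs.}
For $1\le j\le t$, fix $x_{j,0}=x_{j,\ell}=0$, and choose bits $x_{j,1},\dots,x_{j,\ell-1}$ independently and uniformly. Call $y_{j,i}=x_{j,i}\oplus x_{j,i+1}$ a \emph{difference}. \emph{Ladder} $j$ has the vertices $(j,i,\beta)$ for $0\le i\le\ell$ and $\beta\in\{0,1\}$. For $i<\ell$, it joins $(j,i,\beta)$ to $(j,i+1,\beta\oplus y_{j,i})$. So it consists of two disjoint paths: the \emph{front}, through the vertices $(j,i,x_{j,i})$, and the \emph{rear}. The endpoints of both paths do not depend on $x$. Neither does the numbering of the vertices below, in which the start vertex is $1$.

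For DFS, give each ladder vertex $u$ a \emph{pendant} $u'$ and a \emph{control vertex} $u''$, and join $u'$ to $u$ and to $u''$. Form one path $\Pi$ from the following pieces, in this order:
\begin{itemize}
\item new vertices that bring the total to $n$;
\item all the fronts, each in increasing order of $i$;
\item the control vertices, in a fixed order that is sorted by $i$;
\item all the rears, each in increasing order of $i$.
\end{itemize}
A vertex of $\Pi$ lists its successor, its predecessor and its adjacent pendant in this order, omitting those that do not exist. A pendant $u'$ lists $u$ and $u''$.

DFS from the first vertex of $\Pi$ runs down all of $\Pi$. On the way back it discovers the pendants of the rears. Then, from the control vertices, it discovers exactly the pendants of the fronts. So for each $i$, the $t$ pendants of the vertices $(j,i,x_{j,i})$ are output consecutively.

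For BFS, join a root to every $(j,0,0)$, and join $(j,\ell,0)$ to $(j,\ell,1)$ for every $j$. Attach a path at $(1,0,1)$ to bring the total to $n$ vertices. A ladder vertex lists its neighbor at $i+1$ before its neighbor at $i-1$. At $i=0$ or $i=\ell$, its neighbor outside the two paths' own edges, if any, comes last. The graph is a tree. For $0\le i\le\ell$, its level $i+1$ consists of the $t$ vertices $(j,i,x_{j,i})$.

In both cases, then, the output contains for each $i$ a \emph{run} of $t$ consecutive vertices that determines $x_{1,i},\dots,x_{t,i}$. Different runs are disjoint. Also, the answer to any query depends on at most one difference. We may assume that the query reveals that difference.

\smallskip\noindent\emph{A short computation rarely produces a run.}
Call $i$ \emph{central} if $\ell/3\le i\le2\ell/3$, and put $h=t\ell/6$. Fix a state, a central index $i$ and an offset $o<h$. Run the algorithm from this state for $h$ steps on a random input. We claim that, with probability at most $2^{-t/2}$, the $t$ outputs following the first $o$ form a correct run for $i$.

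Condition on the revealed differences, which determine the outputs. Each condition involves only one ladder, so the ladders remain independent. Suppose that ladder $j$ has an unrevealed difference on each side of $i$. Flipping all its bits between these two differences preserves the conditions and changes $x_{j,i}$. So $x_{j,i}$ is uniform. Any other ladder has at least $\ell/3$ revealed differences, and there are at most $h/(\ell/3)=t/2$ such ladders. Hence at least $t/2$ of the bits $x_{j,i}$ are independent and uniform, and the claim follows.

\smallskip\noindent\emph{Counting.}
Suppose that $T\le h\ell/3$. Divide the computation into at most $\ell/3$ phases of at most $h$ steps. There are $\ell/3+1$ central runs, and each boundary between phases cuts at most one of them. So on every input, some central run is output within a single phase.

There are at most $2^Sn^2$ choices of the state at the start of this phase, the central index and the offset. The claim gives
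\[
1\le2^Sn^2\,2^{-t/2}\le1/2,
\]
a contradiction. Therefore $T>t\ell^2/18=\Omega(n^2/t)$.\qed
\end{proof}

\section{Conclusions}

Lexicographic DFS and BFS can be performed in linear time with $(1+\varepsilon)n$ bits, and neither can be performed in linear time with $o(n)$ bits. For BFS of connected undirected graphs, the two bounds meet: every fixed positive fraction of $n$ suffices, and $o(n)$ does not.

For DFS and for directed BFS, the leading constant is not settled. The constant in our lower bound shrinks as the constant in the running time grows. So it remains possible that linear time can be achieved with $n+o(n)$ bits, or with fewer than $n$.

Of the problems for which Banerjee et al.\ asked for linear time and $O(n)$ bits, only listing the chain decomposition remains open. It calls for the parents of vertices in an order unrelated to the search, which our stack does not provide.

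\end{document}
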